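\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ll}{\mathfrak{L}}
\newcommand{\Pe}{\mathcal{P}}

\title[Zeros of combinations of Laguerre polynomials]{A short proof of
Dur\'an's theorems on the zeros of combinations of Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q_n=\sum_{j=0}^K\gamma_j\hat L^\alpha_{n-j}$ be a combination, with fixed
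real coefficients, of consecutive monic Laguerre polynomials. Dur\'an proved
that the zeros of $q_n$ are eventually positive, simple and interlacing, with
positivity governed by the zeros of $Q(x)=\sum_{j=0}^K(-1)^j\gamma_j(x)_{K-j}$.
We give a short, self-contained proof with no estimates. It shows that $q_n$ has
positive and simple zeros as soon as every zero $\zeta$ of $Q$ satisfies
$\re\zeta+(\im\zeta)^2<n-K+\alpha+1$. We also derive Dur\'an's theorems for three
other normalizations of the Laguerre polynomials from a single count of zeros.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $K$ and real numbers $\gamma_0,\dots,\gamma_K$ with
$\gamma_0=1$ and $\gamma_K\ne0$. For real polynomials $p_n$ of degree $n$, put
\begin{equation}\label{qn}
q_n(x)=\sum_{j=0}^K\gamma_jp_{n-j}(x),\qquad n\ge K.
\end{equation}
Writing $(x)_k=x(x+1)\cdots(x+k-1)$, put also
$$
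Q(x)=\sum_{j=0}^K(-1)^j\gamma_j(x)_{K-j},\qquad P(x)=\sum_{j=0}^K\gamma_jx^{K-j}.
$$
Zeros are counted with multiplicity unless they are called distinct. Our subject
is the following theorem of Dur\'an on the monic Laguerre polynomials
$\hat L_n^\alpha=(-1)^nn!L_n^\alpha$.

\begin{Theo}[Theorem 1.3 of \cite{Dur}]\label{duran}
Fix $\alpha>-1$, take $p_n=\hat L_n^\alpha$, and let
$\theta_1\le\dots\le\theta_m$ be the zeros of $Q$ in $[\alpha+1,\infty)$.
\begin{enumerate}
\item Suppose that $Q$ is real-rooted, and for $l=0,1$ set
$$
n_l=\max\{K,\ \lfloor\theta_i-\alpha+K\rfloor:\ 1\le i\le m-l\}.
$$
The zeros of $q_n$ are real and simple when $n\ge n_1$, and they are moreover
positive when $n\ge n_0$.
\item For arbitrary $Q$, the zeros of $q_n$ are positive and simple from some
index on. For given $\alpha$ and $K$, this index depends only on
$\theta_1,\dots,\theta_m$ and on the non-real zeros of $Q$.
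\item For all large $n$, the zeros of $q_{n+1}$ interlace those of $q_n$.
\end{enumerate}
\end{Theo}

The study of combinations \eqref{qn} of orthogonal polynomials goes back to
Shohat \cite{Sho}, who obtained $n-K$ real zeros from orthogonality alone. For
$n=K$, criteria in terms of polynomials such as $Q$ and $P$ were found by
Iserles, N{\o}rsett and Saff \cite{IsNo,IsSa}; see also Fisk \cite{Fis}.

The proof of Theorem \ref{duran} in \cite{Dur}, the only one known to us, first
identifies $q_n$ with a generalized Bell polynomial \cite{Bell} by induction. Each
real zero of $Q$ then corresponds to a first order differential operator. The
non-real zeros are handled by importing from \cite{Dur0} the theorem that $q_n$
eventually has positive and simple zeros (Corollary 1.2 of \cite{Dur}).
Interlacing requires uniform versions of that theorem in two ranges of a
parameter.

Our aim is to show that none of this machinery is needed. A pair of conjugate
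zeros of $Q$ can be treated as directly as a real zero, thanks to one identity,
\eqref{key} below.

The paper is arranged as follows. Section \ref{pre} recalls the classical
formulas and an interlacing criterion. In Section \ref{monic} we prove Theorem
\ref{duran} in the following sharper form, where
$$
h(\zeta)=\re\zeta+(\im\zeta)^2,\qquad \zeta\in\CC.
$$

\begin{Theo}\label{main}
Let $\alpha>-1$ and $p_n=\hat L_n^\alpha$. Number the zeros of $Q$ so that
$h(\zeta_1)\le\dots\le h(\zeta_K)$, and for $l=0,1$ set
$$
n_l=\max\{K,\ \lfloor h(\zeta_i)-\alpha+K\rfloor:\ 1\le i\le K-l\}.
$$
The zeros of $q_n$ are real and simple when $n\ge n_1$, and they are moreover
positive when $n\ge n_0$. For all large $n$, the zeros of $q_{n+1}$ strictly
interlace those of $q_n$.
\end{Theo}

This contains all of Theorem \ref{duran}. Indeed, $h(\zeta)=\zeta$ for real
$\zeta$, and a real zero $\zeta<\alpha+1$ does not affect $n_l$ because
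$\lfloor\zeta-\alpha+K\rfloor\le K$.

The paper \cite{Dur} has three companion theorems (Theorems 1.4--1.6 there), for
the normalizations
$$
\La_n^\alpha=\frac{n!}{(\alpha+1)_n}L_n^\alpha,\qquad L_n^\alpha,\qquad
\Ll_n^\alpha=\frac{1}{(\alpha+1)_n}L_n^\alpha.
$$
We prove them in Sections \ref{one}, \ref{standard} and \ref{brenke}, which are
independent of Section \ref{monic}. Let $N$, $N^1$ and $N^+$ be the numbers of
zeros of $P$ in $\CC\setminus\RR$, $(1,\infty)$ and $(0,\infty)$, respectively.
Two of the theorems have the hypothesis
\begin{equation}\label{hyp}
\text{every non-real zero of $P$ has modulus greater than $1$.}
\end{equation}

\begin{Theo}\label{thone}
Let $\alpha>-1$ and $p_n=\La_n^\alpha$, and assume \eqref{hyp}. Let $s\ge0$ be
the order of $P$ at $1$. Then $q_n$ has order $s$ at $0$ for every $n\ge K$. For
all large $n$, and for all $n\ge K$ if $N=0$, the polynomial $q_n/x^s$ has exactly
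$n-s-N$ real zeros, these are simple, exactly $N^1$ of them are negative, and the
real zeros of $q_{n+1}/x^s$ interlace them.
\end{Theo}

\begin{Theo}\label{thstandard}
Let $\alpha\ge K-N-1$ and $p_n=L_n^\alpha$, and assume \eqref{hyp}.
\begin{enumerate}
\item For all large $n$, and for all $n\ge K$ if $N=0$, the polynomial $q_n$ has
exactly $n-N$ real zeros, these are simple, and the real zeros of $q_{n+1}$
interlace them.
\item For all large $n$, exactly $N^1$ zeros of $q_n$ are negative.
\item If $N=N^1=0$, the zeros of $q_n$ are positive for all $n\ge K$, unless
$\alpha=K-1$ and $P(x)=(x-1)^K$.
\end{enumerate}
\end{Theo}

The exception in (3) is not recorded in \cite[Theorem 1.5]{Dur}, but it is
necessary: in that case $q_n=L_n^{-1}$, which vanishes at $0$.

\begin{Theo}\label{thbrenke}
Let $\alpha>-1$ and $p_n=\Ll_n^\alpha$, and extend \eqref{qn} to $n\ge0$ by
setting $p_m=0$ for $m<0$.
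\begin{enumerate}
\item For all large $n$, and for all $n\ge0$ if $N=0$, the polynomial $q_n$ has
exactly $n-N$ real zeros, these are simple, and the real zeros of $q_{n+1}$
interlace them. In particular, all the $q_n$ are real-rooted if and only if $N=0$.
\item For all large $n$, exactly $N^+$ zeros of $q_n$ are negative.
\end{enumerate}
\end{Theo}

When $N>0$, the interlacing in Theorem \ref{thbrenke} is asserted in \cite{Dur}
only for $\alpha\ge0$.

In \cite{Dur} these three theorems are proved by separate methods. They involve a
limit $\alpha\to\infty$, strong asymptotics, a theorem of Beardon and Driver, and
the theory of Brenke polynomials. Here Rolle's theorem bounds the number of
non-real zeros from above, and Hurwitz's theorem bounds it from below (as it does
in \cite{Dur}). The two bounds agree, and this forces simplicity and interlacing.

\section{Preliminaries}\label{pre}

We write $D=d/dx$. The Laguerre polynomials
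$L_m^\alpha(x)=\sum_{k=0}^m\binom{m+\alpha}{m-k}(-x)^k/k!$ satisfy, for every
real $\alpha$ (see \cite[\S\S5.1, 5.2]{Sze}),
\begin{gather}
(m+1)L_{m+1}^\alpha=(xD+m+\alpha+1-x)L_m^\alpha,\label{up}\\
(m+\alpha)L_{m-1}^\alpha=(m-xD)L_m^\alpha,\qquad
\bigl(xD^2+(\alpha+1-x)D+m\bigr)L_m^\alpha=0,\label{down}\\
L_m^\alpha-L_{m-1}^\alpha=L_m^{\alpha-1},\qquad
DL_m^{\alpha-1}=-L_{m-1}^\alpha,\qquad mL_m^{-1}=-xL_{m-1}^1.\label{shift}
\end{gather}
For $\alpha>-1$ they are orthogonal with respect to $x^\alpha e^{-x}$ on
$(0,\infty)$, so their zeros are positive and simple. Of these formulas, Section
\ref{monic} uses only \eqref{up}.

\begin{Def}
Let $f,g$ be real polynomials with $\deg f=\deg g+1$. The real zeros of $f$
\emph{interlace} those of $g$ if the distinct real zeros and real poles of $f/g$
alternate, beginning and ending with a zero. They interlace \emph{strictly} if, in
addition, $f$ and $g$ have no common real zero. The \emph{pencil} of $f$ and $g$
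consists of the polynomials $af+bg$ with $(a,b)\in\RR^2\setminus\{(0,0)\}$. We
write $\Pe_n$ for the pencil of $q_{n+1}$ and $q_n$.
\end{Def}

For simple real zeros this is the notion of interlacing in
\cite[Definition 2.1]{Dur}. Like Dur\'an, we detect it with a form of the
Hermite--Kakeya--Obreshkov theorem.

\begin{Lem}\label{pencil}
If no member of the pencil of $f$ and $g$ has a multiple zero in
$\RR\setminus\{0\}$, then the real zeros of $f$ interlace those of $g$. If no
member has a multiple zero in $\RR$, they interlace strictly.
\end{Lem}

\begin{proof}
The Wronskian $W=f'g-fg'$ vanishes at a real point exactly when some member of the
pencil has a multiple zero there. So $W\neq0$ on $\RR\setminus\{0\}$, and $W$ has
the same sign on both half-lines because its degree $2\deg g$ is even. Hence $f/g$
is strictly monotone on each of the intervals into which its poles divide $\RR$.
It is unbounded at both ends of such an interval, so it vanishes there exactly
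once. Finally, a common zero of $f$ and $g$ is a zero of $W$.
\end{proof}

\section{The monic normalization}\label{monic}

Consider the operators
$$
\Lambda_a=xD+a-x,\qquad a\in\RR .
$$
Each raises the degree by one. They commute, since $\Lambda_a=\Lambda_0+a$.

\begin{Lem}\label{factor}
Let $p$ be a real polynomial of degree $d\ge0$ with zeros $0<x_1<\dots<x_d$, and
let $a,b\in\RR$.
\begin{enumerate}
\item $\Lambda_ap$ has $d+1$ real zeros $y_i$, with $y_0<x_1<y_1<\dots<x_d<y_d$.
If $a>0$, then $y_0>0$.
\item If $a>b^2$, then $(\Lambda_a^2+b^2)p$ has $d+2$ positive and simple zeros.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The function
$$
\frac{\Lambda_ap}{p}=a+d-x+\sum_{i=1}^d\frac{x_i}{x-x_i}
$$
decreases from $+\infty$ to $-\infty$ on each of the $d+1$ components of
$\RR\setminus\{x_1,\dots,x_d\}$, and its value at $0$ is $a$.

(2) Put $u=(\Lambda_a^2+b^2)p$ and $r=\Lambda_{a+1/2}\,p$. With $t=a+\frac12-x$,
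$$
r=xp'+tp,\qquad u=x^2p''+2txp'+\bigl(t^2-a-\tfrac14+b^2\bigr)p .
$$
Since $(p'/p)^2-p''/p=\sum_i(x-x_i)^{-2}$, completing the square gives
\begin{equation}\label{key}
\frac up=\Bigl(\frac rp\Bigr)^2-\sum_{i=1}^d\frac{x^2}{(x-x_i)^2}
-\Bigl(a+\frac14-b^2\Bigr).
\end{equation}
By (1), the zeros of $r$ satisfy $0<y_0<x_1<\dots<x_d<y_d$. By \eqref{key}, $u/p$
is negative at each $y_i$. It is positive at $0$, where it equals $a^2+b^2$, and
near $+\infty$, where it behaves like $x^2$. Now $p$ has opposite signs at
$y_{i-1}$ and $y_i$, and no zero in $[0,y_0]$ or $[y_d,\infty)$. Therefore $u$
vanishes in each of the $d+2$ intervals $(0,y_0),(y_0,y_1),\dots,(y_d,\infty)$.
\end{proof}

Part (1) is a classical step, also used in \cite{Dur}. We have not seen part (2)
elsewhere. It rests on Laguerre's inequality $p'^2\ge pp''$, and is in the spirit
of de Bruijn's theorems \cite{Bru} on operators that move non-real zeros close to
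the real axis onto it.

\begin{Cor}\label{parabola}
Let $p$ be as in Lemma \ref{factor}, let $c\in\RR$, and let $R\ne0$ be a real
polynomial. If every zero $\zeta$ of $R$ has $h(\zeta)<c$, then the zeros of
$R(\Lambda_c)p$ are positive and simple. If the inequality fails for just one zero,
they are real and simple.
\end{Cor}

\begin{proof}
Factor $R$ over $\RR$. For a zero $\zeta$, put $a=c-\re\zeta$ and $b=\im\zeta$, so
that $h(\zeta)<c$ means $a>b^2$. A real zero contributes the factor $\Lambda_a$ to
$R(\Lambda_c)$, and a conjugate pair contributes $\Lambda_a^2+b^2$. Apply Lemma
\ref{factor} to one factor at a time. A single exceptional zero is real, because
$h(\bar\zeta)=h(\zeta)$, and we apply its factor last.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\ge K$, and put $c=n-K+\alpha+1$ and $p=\hat L_{n-K}^\alpha$. The zeros of
$p$ are positive and simple. There are three steps.

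\medskip\noindent
\textit{Step 1. A formula for $q_n$ and $q_{n+1}$.}
By \eqref{up}, $\hat L_{m+1}^\alpha=-\Lambda_{m+\alpha+1}\hat L_m^\alpha$, and so
$\hat L_{n-K+k}^\alpha=(-1)^k(\Lambda_c)_k\,p$ for $k\ge0$. Substituting this in
\eqref{qn} and using $(y)_{k+1}=y(y+1)_k$, we get
\begin{equation}\label{rep}
q_n=(-1)^KQ(\Lambda_c)p,\qquad q_{n+1}=(-1)^{K+1}\Lambda_cQ(\Lambda_c+1)p.
\end{equation}

\medskip\noindent
\textit{Step 2. Real and positive zeros.}
The inequality $n\ge\lfloor h(\zeta)-\alpha+K\rfloor$ is equivalent to
$h(\zeta)<c$. So it holds for all the zeros of $Q$ when $n\ge n_0$, and for all
but at most one when $n\ge n_1$. Corollary \ref{parabola} with $R=Q$ gives both
assertions.

\medskip\noindent
\textit{Step 3. Interlacing.}
By \eqref{rep}, for $\lambda\in\RR$,
$$
q_{n+1}+\lambda q_n=(-1)^{K+1}R_\lambda(\Lambda_c)p,\qquad
R_\lambda(y)=yQ(y+1)-\lambda Q(y).
$$
The rational function $F(y)=yQ(y+1)/Q(y)$ has a simple pole at infinity, so it is
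univalent near infinity. Choose $\rho>0$, depending only on $Q$, such that $Q\ne0$
and $F$ is univalent in $|y|>\rho$. Then $R_\lambda=(F-\lambda)Q$ has at most one
zero in $|y|>\rho$, whatever $\lambda$ is. Its other zeros, and all those of $Q$,
satisfy $h\le\rho+\rho^2$. As soon as $c>\rho+\rho^2$, Corollary \ref{parabola}
shows that every member of $\Pe_n$ has real and simple zeros, and Lemma
\ref{pencil} finishes the proof.
\end{proof}

\begin{Rem}
The first formula in \eqref{rep} is an operator form of \cite[Lemma 3.4]{Dur}.
Products of commuting first order operators are used in the same way, for another
family of polynomials, in \cite[Section 4]{DPV}.
\end{Rem}

\begin{Rem}
For $b\neq0$ the proof of Lemma \ref{factor}(2) needs only $a+\frac14>b^2$. This
condition is sharp: for $p=1$ we get $x^2-(2a+1)x+a^2+b^2$, whose discriminant is
$4(a+\frac14-b^2)$.
\end{Rem}

\section{The normalization at the origin}\label{one}

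We begin with the count shared by the three remaining theorems. For a real
polynomial $f\ne0$, let $\nr(f)$ be the number of its non-real zeros, and let
$$
\delta(f)=\deg f-(\text{order of $f$ at $0$})
-\#\{x\in\RR\setminus\{0\}:f(x)=0\}.
$$
Then $\nr(f)\le\delta(f)$, with equality exactly when the zeros of $f$ in
$\RR\setminus\{0\}$ are simple.

\begin{Lem}\label{count}
Let $G\subset\CC\setminus\{0\}$ be a domain containing the non-real zeros of $P$.
Let $\phi_n$ be univalent functions on $G$ that send non-real points to non-real
points. Suppose that, for each fixed integer $j$,
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{p_{n+j-1}(\phi_n(w))}{p_{n+j}(\phi_n(w))}=\frac1w
\quad\text{locally uniformly in $G$.}
\end{equation}
Then the following holds for all large $n$, and with no restriction on $n$ if
$N=0$. If $\delta(f)\le N$ for every $f\in\Pe_n$, then $\nr(q_n)=\delta(q_n)=N$
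and the real zeros of $q_{n+1}$ interlace those of $q_n$.
\end{Lem}

\begin{proof}
It suffices to show that $\nr(f)\ge N$ for every $f\in\Pe_n$. Indeed, we then have
$\nr(f)=\delta(f)=N$ throughout $\Pe_n$, and Lemma \ref{pencil} applies. For $N=0$
the inequality is trivial.

Suppose that it fails for infinitely many $n$, say for $f_n=a_nq_{n+1}+b_nq_n$
with $a_n^2+b_n^2=1$. Along a subsequence $(a_n,b_n)\to(a,b)\ne(0,0)$, and
\eqref{ratio} gives
\begin{equation}\label{limit}
\frac{f_n(\phi_n(w))}{p_n(\phi_n(w))}\longrightarrow(aw+b)\,w^{-K}P(w)
\quad\text{locally uniformly in $G$.}
\end{equation}
The limit has $N$ non-real zeros in $G$. By Hurwitz's theorem $\nr(f_n)\ge N$ for
large $n$ in the subsequence, a contradiction.
\end{proof}

The ratio limit we need is well known. We include the standard proof through a
Riccati equation (compare \cite{DVA}).

\begin{Lem}\label{asym}
Let $G=\{|w|>1\}\setminus(-\infty,-1)$ and $\phi_n(w)=n(2-w-1/w)$. Then
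\eqref{ratio} holds for $p_n=L_n^\alpha$ with $\alpha\ge-1$, and for
$p_n=\La_n^\alpha$ with $\alpha>-1$. Under \eqref{hyp}, Lemma \ref{count}
therefore applies to both families.
\end{Lem}

\begin{proof}
The map $z=2-w-1/w$ sends $G$ conformally onto $\CC\setminus[0,\infty)$, and
non-real points to non-real points. Put $m=n+j$ and
$v_n(z)=(L_m^\alpha)'(nz)/L_m^\alpha(nz)$. The zeros of $L_m^\alpha$ lie in
$[0,\infty)$, so $|v_n(z)|\le(m/n)/\operatorname{dist}(z,[0,\infty))$ and $(v_n)$
is a normal family. The differential equation in \eqref{down} reads
$$
zv_n^2-zv_n+\frac mn+\frac{zv_n'+(\alpha+1)v_n}{n}=0.
$$
Any limit $v$ of a subsequence thus solves $zv^2-zv+1=0$, and is identically
$1/(1-w)$ or identically $w/(w-1)$. Our bound gives $v\to0$ as $w\to+\infty$, which
excludes the latter. Hence $v_n\to1/(1-w)$, and the first formula in \eqref{down}
yields
$$
\frac{L_{m-1}^\alpha(nz)}{L_m^\alpha(nz)}=\frac{m-nzv_n(z)}{m+\alpha}
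\longrightarrow1-\frac z{1-w}=\frac1w .
$$
Passing to $\La^\alpha_m$ multiplies this ratio by $(m+\alpha)/m\to1$.
\end{proof}

For $\alpha>-1$, let $T$ be the linear operator with $Tx^k=x^k/(\alpha+1)_k$. The
next lemma is a case of Laguerre's rule of signs for Laplace transforms (see
\cite[Part V, Chapter 1]{PoSz}).

\begin{Lem}\label{laguerre}
Let $f\ne0$ be a real polynomial. Then $Tf$ has the same degree and the same order
at $0$ as $f$, and $\delta(Tf)\le\nr(f)$. If $\nr(Tf)=\nr(f)$, then $Tf$ and $f$
have the same number of negative zeros.
\end{Lem}

\begin{proof}
Let the real polynomial $g\ne0$ have $k$ sign changes in $(0,\infty)$. We claim
that $g^*(u)=\int_0^\infty g(t)t^\alpha e^{-ut}\,dt$ has at most $k$ zeros in
$(0,\infty)$. This is clear for $k=0$. If $g$ changes sign at $\tau>0$, then
$g_1=(\tau-t)g$ has $k-1$ sign changes and $(e^{\tau u}g^*)'=e^{\tau u}g_1^*$. The
claim follows by Rolle's theorem and induction.

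Now $(Tf)^*(u)=\Gamma(\alpha+1)u^{-\alpha-1}f(1/u)$. So $Tf$ has at least as many
distinct positive zeros as $f$ has positive zeros with multiplicity. The same holds
for negative zeros, since $T$ commutes with $x\mapsto-x$. As $T$ plainly preserves
the degree and the order at $0$, adding the two inequalities gives
$\delta(Tf)\le\nr(f)$. If $\nr(Tf)=\nr(f)$, then $Tf$ and $f$ have equally many
zeros in $\RR\setminus\{0\}$, and hence on each half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thone}]
The explicit expression of $L_m^\alpha$ says that $\La_m^\alpha=T[(1-x)^m]$. Hence
$$
aq_{n+1}+bq_n=T\bigl[(a(1-x)+b)(1-x)^{n-K}P(1-x)\bigr].
$$
The polynomial in brackets has $N$ non-real zeros. For $(a,b)=(0,1)$ it has order
$s$ at $0$ and $N^1$ negative zeros. By Lemma \ref{laguerre}, $q_n$ has order $s$
at $0$ and $\delta\le N$ on $\Pe_n$. Lemmas \ref{count} and \ref{asym} now give
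$\nr(q_n)=\delta(q_n)=N$ and the interlacing, in the stated range of $n$. By the
last part of Lemma \ref{laguerre}, $q_n$ then has $N^1$ negative zeros.
\end{proof}

\section{The standard normalization}\label{standard}

Here the role of $T$ is taken by the operators $1-cD$ of the Hermite--Poulain
theorem.

\begin{Lem}\label{poulain}
Let $x_1<\dots<x_k$ be the distinct real zeros of a real polynomial $f\ne0$. If
$c>0$, then $(1-cD)f$ vanishes in each of the $k$ intervals
$(x_1,x_2),\dots,(x_k,\infty)$. If $c<0$, it vanishes in each of the $k$ intervals
$(-\infty,x_1),\dots,(x_{k-1},x_k)$. For every real $c$, we have
$\delta((1-cD)f)\le\delta(f)$.
\end{Lem}

\begin{proof}
We may assume $c\ne0$. The $k$ zeros come from Rolle's theorem for $e^{-x/c}f(x)$,
which tends to $0$ at $+\infty$ if $c>0$ and at $-\infty$ if $c<0$. Since the
degree is unchanged, this gives the inequality when $f(0)\ne0$. When $f(0)=0$, the
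order at $0$ drops by one, but the number of distinct zeros in $\RR\setminus\{0\}$
rises from $k-1$ to at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thstandard}]
Let $\theta_1,\dots,\theta_{K-N}$ be the real zeros of $P$, and write
$P(x)=\prod_i(x-\theta_i)\sum_{j=0}^N\tilde\gamma_jx^{N-j}$. Put
$\beta=\alpha-K+N\ge-1$. By \eqref{shift},
$L_m^\alpha-\theta L_{m-1}^\alpha=(1-(1-\theta)D)L_m^{\alpha-1}$, the identity
behind \cite[Lemma 5.1]{Dur}. Using it once for each $\theta_i$, we get
\begin{equation}\label{fac}
q_n=\prod_{i=1}^{K-N}\bigl(1-(1-\theta_i)D\bigr)\,\tilde q_n,\qquad
\tilde q_n=\sum_{j=0}^N\tilde\gamma_jL_{n-j}^\beta .
\end{equation}

\medskip\noindent
\textit{Step 1. Real zeros and interlacing.}
Let $f$ be in the pencil of $\tilde q_{n+1}$ and $\tilde q_n$. It is a combination
of the $L_m^\beta$ with $m\ge n-N$. If $\beta>-1$, then $f$ is orthogonal to all
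polynomials of degree less than $n-N$, so it has at least $n-N$ sign changes in
$(0,\infty)$. If $\beta=-1$ and $n>N$, the last formula in \eqref{shift} gives in
the same way $f(0)=0$ and at least $n-N-1$ such sign changes.

Thus the order of $f$ at $0$, plus the number of points of $\RR\setminus\{0\}$
where $f$ changes sign, is at least $n-N$. This sum has the parity of
$\deg f\in\{n,n+1\}$, and $N$ is even, so the sum is at least $\deg f-N$. Hence
$\delta(f)\le N$.

By \eqref{fac} and Lemma \ref{poulain}, $\delta\le N$ on $\Pe_n$. Lemmas
\ref{count} and \ref{asym} give $\nr(q_n)=N$ and the interlacing. We have also seen
that $\tilde q_n$ has at least $n-N$ distinct zeros in $[0,\infty)$. By Lemma
\ref{poulain}, $q_n$ has at least $n-N$ distinct real zeros, so its real zeros are
all simple. This proves (1).

\medskip\noindent
\textit{Step 2. Negative zeros.}
By Lemma \ref{poulain}, a factor in \eqref{fac} with $\theta_i\le1$ does not lower
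the number of distinct zeros in $[0,\infty)$, and a factor with $\theta_i>1$ lowers
it by at most one. So for large $n$ at most $N^1$ of the $n-N$ real zeros of $q_n$
are negative.

On the other hand, apply Hurwitz's theorem to \eqref{limit} with $f_n=q_n$. For
large $n$, the non-real zeros of $P$ account for all $N$ non-real zeros of $q_n$.
The zeros of $P$ in $(1,\infty)$ produce $N^1$ further zeros of $q_n$ with negative
real part, and these must be real. This proves (2).

\medskip\noindent
\textit{Step 3. The case $N=N^1=0$.}
Now $\tilde q_n=L_n^\beta$ has $n$ distinct zeros in $[0,\infty)$, all positive if
$\beta>-1$. A factor with $\theta_i=1$ is the identity, and a factor with
$\theta_i<1$ moves every zero strictly to the right. So the zeros of $q_n$ are
positive unless $\beta=-1$ and every $\theta_i$ equals $1$. This proves (3).
\end{proof}

\section{The Brenke normalization}\label{brenke}

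The last theorem combines Lemmas \ref{laguerre} and \ref{poulain}.

\begin{proof}[Proof of Theorem \ref{thbrenke}]
There are again three steps.

\medskip\noindent
\textit{Step 1. The ratio limit.}
The zeros $x_i$ of $L_m^\alpha$ are positive and have sum $m(m+\alpha)$, and the
largest is $O(m)$ \cite[Theorem 6.31.2]{Sze}. By \eqref{down},
$$
\frac{\Ll_{m-1}^\alpha(x)}{\Ll_m^\alpha(x)}
=m-x\frac{(L_m^\alpha)'(x)}{L_m^\alpha(x)}=\sum_{i=1}^m\frac{x_i}{x_i-x}.
$$
Hence \eqref{ratio} holds with $\phi_n(w)=-n^2w$ on $G=\CC\setminus(-\infty,0]$,
and Lemma \ref{count} applies.

\medskip\noindent
\textit{Step 2. Real zeros and interlacing.}
Let $\theta_1,\dots,\theta_K$ be the zeros of $P$. Since
$\Ll_m^\alpha=T[(1-x)^m/m!]$, we have
$$
q_n=T[A_n(1-x)],\qquad
A_n(x)=\sum_{j=0}^K\gamma_jD^j\frac{x^n}{n!}
=\prod_{i=1}^K(1-\theta_iD)\frac{x^n}{n!}.
$$
Define $B_n$ by the same product, restricted to the non-real $\theta_i$. For
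$n\ge N$, a member of the pencil of $B_{n+1}$ and $B_n$ is $x^{n-N}$ times a real
polynomial of degree $N$ or $N+1$. In the second case that polynomial has odd
degree, and so a real zero. Therefore $\delta\le N$ on this pencil.

By Lemma \ref{poulain}, $\delta\le N$ on the pencil of $A_{n+1}$ and $A_n$. By
Lemma \ref{laguerre}, $\delta\le N$ on $\Pe_n$. In the stated range of $n$, Lemma
\ref{count} now gives the interlacing and
$$
N=\nr(q_n)=\delta(q_n)\le\nr(A_n)\le\delta(A_n)\le N .
$$
So $A_n$ has at most a simple zero at $1$, and $q_n$ has at most a simple zero at
$0$. This proves (1).

\medskip\noindent
\textit{Step 3. Negative zeros.}
Let $n$ be large. Since $\nr(q_n)=\nr(A_n)$, Lemma \ref{laguerre} shows that $q_n$
has as many negative zeros as $A_n$ has zeros in $(1,\infty)$. Now
$$
\frac{n!\,A_n(nx)}{n^nx^{n-K}}
=\sum_{j=0}^K\gamma_j\frac{n!}{(n-j)!\,n^j}\,x^{K-j}\longrightarrow P(x).
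$$
These polynomials have exactly $N$ non-real zeros, as does $P$. So their real zeros
converge to those of $P$, none of which is $0$. For large $n$ exactly $N^+$ of them
exceed $1/n$, which proves (2).
\end{proof}

\end{document}
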